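\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\dbar}{{d\hskip-1pt\bar{}\hskip1pt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{A short proof of two-term spectral asymptotics\\ for a first order elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chervova, Downes and Vassiliev found two-term asymptotic formulae for the
spectral function and the counting function of a self-adjoint elliptic first
order system whose principal symbol has simple eigenvalues. We give a short
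proof of these formulae, including the existence of the expansions and the
remainder estimates. The propagator splits into one wave for each eigenvalue
of the principal symbol, and each wave is idempotent at time zero. Two traces
of the resulting matrix identity give the second asymptotic coefficient. The
remaining terms are purely imaginary and never have to be calculated.
\end{abstract}

\section{Main results}
\label{sec:main}

This paper gives a new proof of the spectral asymptotics established in
\cite{CDV}. Earlier proofs, and the ideas that we borrow, are discussed in
Section~\ref{sec:review}.

Let $M$ be a connected closed manifold of dimension $n\ge2$, and let $A$ be a
formally self-adjoint classical pseudodifferential operator of order one on
$m$-columns of half-densities, $m\ge2$. In local coordinates we write its
(left) symbol as $A_1+A_0+\ldots$, with subscripts showing the degree of
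homogeneity. Both the principal symbol $A_1$ and the subprincipal symbol
$A_\sub:=A_0+\frac i2(A_1)_{x\xi}$ are Hermitian. Whenever a derivative in $x$
and a derivative in $\xi$ occur in the same term, they stand for
$\partial/\partial x^\alpha$ and $\partial/\partial\xi_\alpha$, summed over
$\alpha$. With this convention the Poisson brackets of matrix-functions are
\[
\{R,R'\}:=R_xR'_\xi-R_\xi R'_x,
\qquad
\{R,Q,R'\}:=R_xQR'_\xi-R_\xi QR'_x.
\]

The eigenvalues $h^{(j)}(x,\xi)$ of $A_1$ are assumed to be nonzero and simple
on $T'M:=T^*M\setminus\{\xi=0\}$. The positive ones carry the indices
$j=1,\ldots,m^+$, where $m^+\ge1$, and the negative ones, if any, carry
negative indices. We denote by $v^{(j)}$ a unit eigenvector, which needs to be
smooth only locally, and by $P^{(j)}=v^{(j)}[v^{(j)}]^*$ the eigenprojection.

Let $\lambda_k$ and $v_k$ be the eigenvalues and orthonormal eigenfunctions
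of $A$. The \emph{propagator}, the \emph{spectral function} and the
\emph{counting function} are
\[
U(t):=e^{-itA},\quad
e(\lambda,x,x):=\sum_{0<\lambda_k<\lambda}\|v_k(x)\|^2,\quad
N(\lambda):=\int_Me(\lambda,x,x)\,dx.
\]

Let $\Phi^{(j)}_t$ be the Hamiltonian flow of $h^{(j)}$. We say that
$(y,\eta)\in T'M$ starts a \emph{loop} of length $T>0$ if
$\Phi^{(j)}_T(y,\eta)\in T'_yM$ for some $j>0$, and that it is \emph{periodic}
with period $T>0$ if $\Phi^{(j)}_T(y,\eta)=(y,\eta)$ for some $j>0$. A point
$y\in M$ is \emph{nonfocal} if the covectors that start loops form a null set
in $T'_yM$. The \emph{nonperiodicity condition} says that the periodic points
form a null set in $T'M$. The infimum $\T$ of the lengths of all loops is
positive, because $M$ is compact and $h^{(j)}_\xi\ne0$. A \emph{mollifier} is a
function $\rho:\mathbb R\to\mathbb C$ whose Fourier transform
$\hat\rho(t)=\int e^{-it\lambda}\rho(\lambda)\,d\lambda$ satisfies
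\[
\hat\rho\in C_0^\infty(-\T,\T),\qquad\hat\rho(0)=1,\qquad\hat\rho'(0)=0.
\]

Finally, put $\dbar\xi:=(2\pi)^{-n}d\xi$ and
\begin{align}
\label{sigma}
\sigma^{(j)}&:=[v^{(j)}]^*A_\sub v^{(j)}
-\frac i2\{[v^{(j)}]^*,A_1-h^{(j)},v^{(j)}\},\\
\label{kappa}
\kappa^{(j)}&:=-i\{[v^{(j)}]^*,v^{(j)}\}.
\end{align}
These functions are real and do not depend on the choice of $v^{(j)}$, see
(\ref{brackets}). The asymptotic coefficients of \cite{CDV} are
\begin{align}
\label{a}
a(x)&:=\sum_{j=1}^{m^+}\ \int\limits_{h^{(j)}(x,\xi)<1}\dbar\xi,\\
\label{b}
b(x)&:=-n\sum_{j=1}^{m^+}\ \int\limits_{h^{(j)}(x,\xi)<1}
\Bigl(\sigma^{(j)}-\frac{h^{(j)}\kappa^{(j)}}{n-1}\Bigr)(x,\xi)\,\dbar\xi,
\end{align}
together with $a:=\int_Ma(x)\,dx$ and $b:=\int_Mb(x)\,dx$. We prove the
following results, all of them due to \cite{CDV}.

\medskip
\textbf{Result 1.}
Modulo an operator with smooth kernel, $U(t)$ is a sum of Fourier integral
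operators $U^{(j)}(t)$ associated with the flows $\Phi^{(j)}_t$, and
$\tr[U^{(j)}(0)]_\sub=\kappa^{(j)}$
(Sections~\ref{sec:propagator} and~\ref{sec:traces}).

\medskip
\textbf{Result 2.}
At every nonfocal point $x$ we have
\begin{equation}
\label{two-term e}
e(\lambda,x,x)=a(x)\,\lambda^n+b(x)\,\lambda^{n-1}+o(\lambda^{n-1}),
\qquad\lambda\to+\infty.
\end{equation}

\textbf{Result 3.}
Under the nonperiodicity condition we have
\begin{equation}
\label{two-term N}
N(\lambda)=a\lambda^n+b\lambda^{n-1}+o(\lambda^{n-1}),
\qquad\lambda\to+\infty.
\end{equation}

Results 2 and 3 form Theorem~\ref{thm:two-term}. With no assumption on
trajectories, both expansions hold after convolution with a mollifier
(Theorem~\ref{thm:mollified}), and their one-term versions hold with remainder
$O(\lambda^{n-1})$ (Theorem~\ref{thm:one-term}).

The proof rests on three observations. First, the waves $U^{(j)}(t)$ have
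different frequencies, which forces $U^{(j)}(0)$ to be idempotent. Secondly,
idempotency alone produces the Poisson brackets in (\ref{sigma}) and
(\ref{kappa}), so that we need to know only that the transport equations are
solvable. Thirdly, the spectral function is real, so purely imaginary
contributions to its asymptotics can be ignored. We quote the calculus of
pseudodifferential operators and wave front sets, and the classical
description of the propagator of a \emph{scalar} operator. No result on the
spectral asymptotics of systems or of scalar operators is used.

\section{Construction of the propagator}
\label{sec:propagator}

We write $\Psi^k$ for the classical pseudodifferential operators of order $k$,
and $D_t:=-i\partial/\partial t$. Families of operators depend smoothly on
$t\in\mathbb R$. The sign $\equiv$ means that the kernel of the difference is
smooth in all variables, including $t$. The product of operators with symbols
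$s$ and $s'$ has symbol
\begin{equation}
\label{product}
ss'-is_\xi s'_x
\end{equation}
up to terms two orders below the leading one.

Let $H\in\Psi^1$ be scalar, self-adjoint and elliptic, with principal symbol
$h$ and Hamiltonian flow $\Phi_t$. Let $C(t),B\in\Psi^0$, and let $F(t,x,y)$ be
the kernel of $C(t)e^{-itH}B$. The following facts are standard, see
\cite[Section~1]{DG}, \cite[Sections 25.2 and 29.1]{Hormander} and
\cite[Chapter VIII]{Taylor}. For matrix $C(t)$ and $B$ they apply to each
entry.

\begin{itemize}
\item[(F1)]
At every point $(t,x,y;\tau,\xi,-\eta)$ of the wave front set of $F$ we have
$(x,\xi)=\Phi_t(y,\eta)$ and $\tau=-h(y,\eta)$, and $(y,\eta)$ lies in the
essential support of~$B$.

\item[(F2)]
For small $|t|$ and for $x,y$ in a small coordinate patch,
\[
F(t,x,y)\equiv\int e^{i(S(t,x,\xi)-y\cdot\xi)}\,w(t,x,\xi)\,\dbar\xi.
\]
Here $w\sim w_0+w_{-1}+\ldots$ is a classical symbol of order zero, and $S$ is
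the real solution, homogeneous of degree one in $\xi$, of
$S_t+h(x,S_x)=0$, $S|_{t=0}=x\cdot\xi$.
\end{itemize}
Since $\tau\ne0$ in (F1), the rules for restricting and integrating
distributions \cite[Theorems 8.2.4 and 8.2.12]{Hormander} give a third fact.
\begin{itemize}
\item[(F3)]
Let $\hat\phi\in C_0^\infty(\mathbb R)$ and let $K\subset M$ be compact.
Suppose that the wave front set of $F$ has no point
$(t,x,x;\tau,\xi,-\eta)$ with $t\in\supp\hat\phi$, $x\in K$ and $\tau<0$. Then
$\int e^{it\lambda}\hat\phi(t)F(t,x,x)\,dt=O(\lambda^{-\infty})$ as
$\lambda\to+\infty$, uniformly over $K$. For the integral of this expression
over $M$ to be $O(\lambda^{-\infty})$, it is enough that there be no such
point with $x\in M$ and $\xi=\eta$.
\end{itemize}

For each $j$ choose a scalar self-adjoint $H^{(j)}\in\Psi^1$ with principal
symbol $h^{(j)}$.

\begin{lemma}
\label{lem:waves}
There are families $C^{(j)}(t)\in\Psi^0$ such that $C^{(j)}(0)$ has principal
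symbol $P^{(j)}$ and the operators $U^{(j)}(t):=C^{(j)}(t)\,e^{-itH^{(j)}}$
satisfy
\[
(D_t+A)\,U^{(j)}(t)\equiv0,\qquad\sum_jU^{(j)}(0)\equiv I.
\]
\end{lemma}

\begin{proof}
We omit the index $j$ where possible. Put $\mathcal LZ:=D_tZ+AZ-ZH$, so that
$(D_t+A)(Ze^{-itH})=(\mathcal LZ)e^{-itH}$. If $Z(t)\in\Psi^{-k}$ has
principal symbol $z$, then $\mathcal LZ\in\Psi^{1-k}$ has principal symbol
$(A_1-h)z$.

Suppose that $z=Pz$. Then $\mathcal LZ\in\Psi^{-k}$, and we denote by
$\mathcal Tz$ its principal symbol multiplied on the left by $P$. Formula
(\ref{product}) and the identities $P(A_1-h)=0$, $P(A_1)_\xi P=h_\xi P$ and
$z_x=Pz_x+P_xz$ give
\begin{equation}
\label{transport}
\mathcal Tz=-iP(z_t+h_\xi z_x-h_xz_\xi)
+P\bigl(A_0-H_0-i(A_1)_\xi P_x\bigr)z.
\end{equation}
Writing $z=v\zeta$ locally, with $\zeta$ a row, we see that
$\mathcal Tz=Pf$ is a linear ordinary differential equation along the flow.
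It therefore has a unique solution $z=Pz$ for all $t$, for any $f$ and any
initial value in the range of $P$. The solution is smooth, and homogeneous if
the data are.

We construct the $C^{(j)}$ by induction on $k\ge0$, under the hypothesis
\[
\mathcal LC^{(j)}\in\Psi^{1-k},\qquad
P^{(j)}(\mathcal LC^{(j)})_{1-k}=0,\qquad
I-\sum_jC^{(j)}(0)\in\Psi^{-k}.
\]
For $k=0$ take $C^{(j)}=0$. The inductive step adds two corrections of order
$-k$ to each $C^{(j)}$. Since $A_1-h$ is invertible on $\ker P$, the first can
be chosen so that $\mathcal LC^{(j)}\in\Psi^{-k}$. Now let $f^{(j)}$ and $d$ be
the symbols of degree $-k$ of $\mathcal LC^{(j)}$ and $I-\sum_jC^{(j)}(0)$.
The second correction has principal symbol $z=Pz$ determined by
\[
\mathcal Tz=-Pf^{(j)},\qquad z|_{t=0}=Pd.
\]
As $\sum_jP^{(j)}=I$, the hypothesis then holds for $k+1$. At the step $k=0$
the first correction is zero and $d=I$, so $z|_{t=0}=P$. An asymptotic sum of
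all the corrections has the required properties.
\end{proof}

\begin{lemma}
\label{lem:idempotent}
We have $U(t)\equiv\sum_jU^{(j)}(t)$, and the operators
$\Pi^{(j)}:=U^{(j)}(0)$ satisfy $(\Pi^{(j)})^2\equiv\Pi^{(j)}$.
\end{lemma}

\begin{proof}
The group $U(t)$ acts continuously on every Sobolev space. So, by Duhamel's
formula, $U^{(j)}(t)\equiv U(t)\Pi^{(j)}$. Summation over $j$ gives the first
claim. Substituting it back, we get
\[
U^{(j)}(t)\,(I-\Pi^{(j)})\equiv\sum_{l\ne j}U^{(l)}(t)\,\Pi^{(j)}.
\]
By (F1), $\tau=-h^{(j)}(y,\eta)$ on the wave front set of the left-hand side,
while $\tau=-h^{(l)}(y,\eta)$ for some $l\ne j$ on that of the right-hand
side. The eigenvalues are distinct, so both sides are smooth. Now set $t=0$.
\end{proof}

\section{Calculation of two traces}
\label{sec:traces}

In this section $j$ is fixed and omitted, and $Q:=A_1-h$. Write the symbol of
$\Pi$ in local coordinates as $P+X+\ldots$, where $X$ has degree $-1$. By
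(\ref{product}), the term of degree zero in the symbol of $A\Pi$ is $hX+Y$,
where
\begin{equation}
\label{Y}
Y:=QX+A_0P-i(A_1)_\xi P_x.
\end{equation}

\begin{lemma}
\label{lem:traces}
We have $\tr X=\kappa$ and $\operatorname{Re}\tr Y=\sigma$.
\end{lemma}

\begin{proof}
Put $p:=(I-P)v_x$ and $r:=(I-P)v_\xi$. Since $v^*v=1$, the columns $v_x-p$ and
$v_\xi-r$ are purely imaginary multiples of $v$. Hence $P_x=pv^*+vp^*$,
$P_\xi=rv^*+vr^*$ and
\begin{equation}
\label{brackets}
\{v^*,v\}=p^*r-r^*p,\qquad\{v^*,Q,v\}=p^*Qr-r^*Qp.
\end{equation}
The terms of degree $-1$ in $\Pi^2\equiv\Pi$ give
\begin{equation}
\label{key}
PX+XP-X=iP_\xi P_x=i\bigl(rp^*+(r^*p)P\bigr).
\end{equation}
Multiply (\ref{key}) by $2P-I$ and take the trace. The result is
\[
\tr X=i(r^*p-p^*r)=\kappa.
\]
Next multiply (\ref{key}) by $Q$ and take the trace. Since $QP=PQ=0$, we get
$\tr QX=-ip^*Qr$, and so
\[
\operatorname{Re}\tr QX=-\frac i2(p^*Qr-r^*Qp)=-\frac i2\{v^*,Q,v\}.
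\]
The Hermitian part of $A_0$ is $A_\sub$, so
$\operatorname{Re}\tr A_0P=v^*A_\sub v$. The last term in (\ref{Y}) has purely
imaginary trace, because $(A_1)_\xi$ and $P_x$ are Hermitian. Thus
$\operatorname{Re}\tr Y=\sigma$.
\end{proof}

As $\tr P=1$, we have $\tr\Pi_\sub=\tr X=\kappa$. This completes the proof of
Result~1.

\begin{remark}
We do not need the principal symbol of $C(t)$ for $t\ne0$, but it is easy to
find. Choose $H$ with $H_\sub=0$. Differentiation of $Qv=0$ gives
$v^*(A_1)_\xi p=-r^*Qp$ and $v^*Q_{x\xi}v=p^*Qr+r^*Qp$. So (\ref{transport})
becomes $v^*\mathcal T(v\zeta)=-i\dot\zeta+(\sigma-iv^*\dot v)\zeta$, where the
dot is the derivative along the flow. The principal symbol of $C(t)$ at
$\Phi_t(y,\eta)$ is therefore
\[
v(\Phi_t(y,\eta))\,[v(y,\eta)]^*
\exp\Bigl(-i\int_0^t(\sigma-iv^*\dot v)\,dt'\Bigr),
\]
with the integral taken along the trajectory. This is the expression found by
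Safarov \cite{Safarov} and rederived in \cite{CDV}.
\end{remark}

\section{The singularity at $t=0$}
\label{sec:singularity}

Call a function $\phi$ on $\mathbb R$ \emph{rapidly decreasing} if
$(1+|s|)^\nu\phi(s)$ is bounded for every $\nu$. For such $\phi$ and a scalar
$B\in\Psi^0$ put
\[
\E_B[\phi](\lambda,x):=\sum_k\phi(\lambda-\lambda_k)\,\|Bv_k(x)\|^2,
\qquad\E[\phi]:=\E_I[\phi],
\]
where the sum runs over all eigenvalues. By ellipticity and the Sobolev
embedding theorem, $\sum_k(1+|\lambda_k|)^{-2n}\|Bv_k(x)\|^2$ is bounded
on~$M$. Hence the series converges, and its terms with $\lambda_k\le0$
contribute $O(\lambda^{-\infty})$, uniformly in $x$. From now on all
asymptotic formulae refer to $\lambda\to+\infty$.

\begin{lemma}
\label{lem:singularity}
Let $\hat\phi\in C_0^\infty(-\T,\T)$, let $\beta$ be the principal symbol of
$B$, and let $\rho$ be a mollifier. Then, uniformly over $x\in M$,
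\begin{align}
\label{leading}
\E_B[\phi]&=n\,\hat\phi(0)\,\lambda^{n-1}
\sum_{j>0}\ \int\limits_{h^{(j)}<1}|\beta|^2\,\dbar\xi+O(\lambda^{n-2}),\\
\label{second}
\E[\rho]&=n\,a(x)\,\lambda^{n-1}+(n-1)\,b(x)\,\lambda^{n-2}+O(\lambda^{n-3}).
\end{align}
\end{lemma}

\begin{proof}
Let $F^{(j)}(t,x)$ be the matrix trace of the kernel of $BU^{(j)}(t)B^*$ at
$y=x$. By Lemma~\ref{lem:idempotent},
\begin{equation}
\label{Fourier}
\E_B[\phi]=\sum_j\frac1{2\pi}\int e^{it\lambda}\hat\phi(t)F^{(j)}(t,x)\,dt
+O(\lambda^{-\infty}).
\end{equation}
By (F1) and (F3), the terms with $j<0$ are $O(\lambda^{-\infty})$, because for
them $\tau>0$. For $j>0$ no trajectory returns to its initial fibre at a time
$0<|t|<\T$. So we may multiply $\hat\phi$ by a cut-off which equals one near
$t=0$ and has support small enough for (F2) to apply.

Fix $j>0$, work in one of finitely many coordinate patches, and write
$S-x\cdot\xi=-t\psi(t,x,\xi)$. The function $\psi$ is smooth, real and
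homogeneous of degree one. It equals $h$ at $t=0$, so it is positive for small
$|t|$. Put $g:=\tr w$ and use $\mu=\psi$ as the radial variable in the fibre.
Then (F2) gives
\[
F^{(j)}(t,x)\equiv\int e^{-it\psi}g\,\dbar\xi
=\int_0^{+\infty}e^{-it\mu}\bigl(G_0\,\mu^{n-1}+G_1\,\mu^{n-2}+R\bigr)\,d\mu,
\]
where
\[
G_0(t,x):=n\int_{\psi<1}g_0\,\dbar\xi,\qquad
G_1(t,x):=n\int_{\psi<1}\psi\,g_{-1}\,\dbar\xi,
\]
and $R(t,x,\mu)$ and all its $t$-derivatives are $O((1+\mu)^{n-3})$.

Substitute this into (\ref{Fourier}) and integrate in $t$ first, which gives
rapid decay in $\lambda-\mu$. Thus $R$ contributes $O(\lambda^{n-3})$, and in
the other two terms we may let $\mu$ run over all of $\mathbb R$. By Fourier
inversion, the $j$th term of (\ref{Fourier}) is
\begin{equation}
\label{inversion}
\Bigl[(\lambda+D_t)^{n-1}(\hat\phi\,G_0)
+(\lambda+D_t)^{n-2}(\hat\phi\,G_1)\Bigr]_{t=0}+O(\lambda^{n-3}).
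\end{equation}
At $t=0$ the amplitude $w$ is the symbol of $B\Pi B^*$, so $g_0=|\beta|^2$.
This proves (\ref{leading}).

Now let $B=I$ and $\phi=\rho$. By (\ref{inversion}), formula (\ref{second})
holds with
\[
c(x):=\sum_{j>0}\bigl[(n-1)D_tG_0+G_1\bigr]_{t=0}
\]
in place of $(n-1)b(x)$. This coefficient does not depend on the mollifier.
For a real mollifier $\E[\rho]$ is real, so \emph{$c(x)$ is real}. It is
therefore enough to find the real part of each term.

At $t=0$ we have $w_0=P$ and $w_{-1}=X$, so $G_1=n\int_{h<1}h\tr X\,\dbar\xi$.
By (F2), the operator $D_tU^{(j)}|_{t=0}\equiv-A\Pi$ has symbol $-hw+D_tw$.
Comparing the terms of degree zero, we find $D_tw_0=-Y$ at $t=0$. Since
$g_0=1$ at $t=0$, it follows that
\[
D_tG_0\big|_{t=0}
=-n\int_{h<1}\tr Y\,\dbar\xi
-in\,\frac\partial{\partial t}\Big|_{t=0}\int_{\psi<1}\dbar\xi.
\]
The last term is purely imaginary. Lemma~\ref{lem:traces} now yields
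\[
c(x)=n\sum_{j>0}\ \int\limits_{h^{(j)}<1}
\bigl(h^{(j)}\kappa^{(j)}-(n-1)\sigma^{(j)}\bigr)\,\dbar\xi=(n-1)\,b(x).
\qedhere
\]
\end{proof}

\section{Asymptotics with mollification}
\label{sec:mollified}

\begin{theorem}
\label{thm:mollified}
For every mollifier $\rho$, uniformly over $x\in M$,
\[
\int e(\lambda-\mu,x,x)\,\rho(\mu)\,d\mu
=a(x)\,\lambda^n+b(x)\,\lambda^{n-1}+
\begin{cases}
O(\lambda^{n-2}),&n\ge3,\\
O(\ln\lambda),&n=2.
\end{cases}
\]
The same holds with $N$, $a$ and $b$ in place of $e$, $a(x)$ and $b(x)$.
\end{theorem}

\begin{proof}
The left-hand side is bounded on $M$ at $\lambda=1$. Its derivative in
$\lambda$ is
\[
\sum_{\lambda_k>0}\rho(\lambda-\lambda_k)\,\|v_k(x)\|^2
=\E[\rho]+O(\lambda^{-\infty}).
\]
Integrate (\ref{second}) from $1$ to $\lambda$. For the counting function,
integrate the result over~$M$.
\end{proof}

\section{Asymptotics without mollification}
\label{sec:unmollified}

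Fix a mollifier $\rho$, and let $\theta$ be the indicator function of
$(0,+\infty)$. The function $\omega(s):=\theta(s)-\int_{-\infty}^s\rho$ is
rapidly decreasing, and, uniformly in $x$,
\begin{equation}
\label{difference}
e(\lambda,x,x)-\int e(\lambda-\mu,x,x)\,\rho(\mu)\,d\mu
=\E[\omega]+O(\lambda^{-\infty}).
\end{equation}
So it remains to estimate $\E[\omega]$.

Every rapidly decreasing function $\phi$ has a majorant $\phi^+\ge|\phi|$
whose Fourier transform lies in $C_0^\infty(-\T,\T)$. Indeed, take $\chi\ge0$
with $\hat\chi\in C_0^\infty(-\T,\T)$ and $\int_{-1}^1\chi=1$, and let
$\phi^+$ be the convolution of $\chi$ with
$s\mapsto\sup_{|s'-s|<1}|\phi(s')|$.

\subsection{One term}

\begin{theorem}
\label{thm:one-term}
We have $e(\lambda,x,x)=a(x)\,\lambda^n+O(\lambda^{n-1})$ uniformly over
$x\in M$, and $N(\lambda)=a\lambda^n+O(\lambda^{n-1})$.
\end{theorem}

\begin{proof}
By (\ref{leading}), $|\E[\omega]|\le\E[\omega^+]=O(\lambda^{n-1})$. Combine
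this with (\ref{difference}) and Theorem~\ref{thm:mollified}.
\end{proof}

\subsection{Two terms}

\begin{lemma}
\label{lem:long}
Let $\hat\phi\in C_0^\infty(\mathbb R)$. If $x$ is nonfocal, then
\[
\E[\phi](\lambda,x)=n\,\hat\phi(0)\,a(x)\,\lambda^{n-1}+o(\lambda^{n-1}).
\]
Under the nonperiodicity condition the same formula holds with $\E[\phi]$ and
$a(x)$ replaced by their integrals over~$M$.
\end{lemma}

\begin{proof}
Formula (\ref{leading}) covers the case of $\hat\phi$ supported near zero, and
complex conjugation of $\phi$ reflects the support of $\hat\phi$. So we may
assume that $\supp\hat\phi\subset(0,+\infty)$.

Let $x$ be nonfocal. The covectors at $x$ which start loops with length in
$\supp\hat\phi$ form a closed conic null set $\Gamma\subset T'_xM$. Given
$\varepsilon>0$, we can therefore choose a scalar $B\in\Psi^0$ such that the
essential support of $I-B$ does not meet $\Gamma$ and
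\begin{equation}
\label{small}
\sum_{j>0}\ \int\limits_{h^{(j)}(x,\xi)<1}|\beta(x,\xi)|^2\,\dbar\xi
<\varepsilon^2.
\end{equation}
By (F1), fact (F3) applies to each $U^{(j)}(t)(I-B^*)$ with $K=\{x\}$. Hence
\[
\E[\phi]=\sum_k\phi(\lambda-\lambda_k)\,[Bv_k(x)]^*v_k(x)
+O(\lambda^{-\infty}).
\]
By the Cauchy--Schwarz inequality, the modulus of this sum is at most
$(\E[\phi^+]\,\E_B[\phi^+])^{1/2}$. Now (\ref{leading}) gives
\[
\limsup_{\lambda\to+\infty}\lambda^{1-n}|\E[\phi]|
\le\varepsilon\,n\,a(x)^{1/2}\int\phi^+,
\]
and $\varepsilon$ is arbitrary.

Under the nonperiodicity condition, let $\Gamma\subset T'M$ be the closed
conic null set of points having a period in $\supp\hat\phi$. Choose $B$ as
before, with the left-hand side of (\ref{small}) integrated over $M$. The same
argument applies, with the last sentence of (F3) and the Cauchy--Schwarz
inequality in both $k$ and $x$.
\end{proof}

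\begin{theorem}
\label{thm:two-term}
Formula (\ref{two-term e}) holds at every nonfocal point, and formula
(\ref{two-term N}) holds under the nonperiodicity condition.
\end{theorem}

\begin{proof}
Let $x$ be nonfocal. For $T>1$ write $\omega(s)=\omega(Ts)+\gamma(s)$. Then
\[
\gamma(s)=\int_s^{Ts}\rho,\qquad
\hat\gamma(t)=\frac{\hat\rho(t/T)-\hat\rho(t)}{it}\,.
\]
So $\hat\gamma\in C_0^\infty(\mathbb R)$ and $\hat\gamma(0)=0$. Also
$|\omega(Ts)|\le\omega^+(Ts)$. Applying Lemma~\ref{lem:long} to $\gamma$ and
to $\omega^+(T\,\cdot\,)$, we obtain
\[
\limsup_{\lambda\to+\infty}\lambda^{1-n}|\E[\omega]|
\le\frac{n\,a(x)}T\int\omega^+.
\]
Letting $T\to+\infty$ shows that $\E[\omega]=o(\lambda^{n-1})$. Together with
(\ref{difference}) and Theorem~\ref{thm:mollified}, this proves
(\ref{two-term e}). To prove (\ref{two-term N}), integrate over $M$ throughout
and use the second part of Lemma~\ref{lem:long}.
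\end{proof}

\section{Review of the literature}
\label{sec:review}

The study of spectral asymptotics through the propagator, in the form used
here, is due to H\"ormander \cite{Hormander68} and to Duistermaat and
Guillemin \cite{DG}. For systems, the function (\ref{sigma}) appears in the
thesis of Safarov \cite{Safarov}. The curvature term (\ref{kappa}), and with
it the correct formula (\ref{b}), was found by Chervova, Downes and Vassiliev
\cite{CDV}, whose Section~11 describes the earlier attempts. Their proof solves
the transport equations for the two leading terms of the symbol of each wave,
the second at $t=0$. It then appeals to \cite{SV} for the asymptotics of the
oscillatory integrals and for Tauberian theorems.

Avetisyan, Sj\"ostrand and Vassiliev \cite{ASV} gave a simpler derivation of
(\ref{b}). They take the existence of the expansion as known and identify its
second coefficient from the resolvent. This involves a calculus with a
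parameter, a trace class combination of four powers of the resolvent, and a
limit in which the spectral parameter approaches the real direction. In the
present proof the existence of the expansion and the value of the coefficient
come from the same formula (\ref{inversion}).

Capoferri and Vassiliev constructed pseudodifferential projections commuting
with $A$ and computed their subprincipal symbols \cite{CV1}. They also showed
that the waves $U^{(j)}(t)$ are the products of $U(t)$ with these projections
\cite{CV2}. The conclusion of Lemma~\ref{lem:idempotent} is contained in their
work. Capoferri \cite{Capoferri} used the projections to diagonalise $A$ and to
recover the integrated coefficient $b$ from the scalar formula, assuming that
the eigenvectors $v^{(j)}$ can be chosen globally.

The closest relative of Section~\ref{sec:traces} is the semiclassical paper of
Stiepan and Teufel \cite{ST}, which builds on \cite{LF,EW}. They derive the
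analogues of $\sigma^{(j)}$ and $\kappa^{(j)}$ from the existence of an almost
invariant projection and one block of its subprincipal symbol. The idea that
nothing more has to be known about the projection is found there.

Lemma~\ref{lem:waves} is a version of the geometric optics construction of Lax
\cite{Lax}. Scalar propagators serve as building blocks for systems in
\cite{KR} as well. Section~\ref{sec:unmollified} is a compact form of the
standard cut-off and Tauberian arguments of \cite{DG,Ivrii}, see also
\cite[Section~29.1]{Hormander} and \cite{SV}. What this paper adds is the short
route between these ingredients: idempotency is read off from wave front sets,
both traces come from the single identity (\ref{key}), and the reality of the
spectral function removes every calculation with the phase.

\end{document}
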